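\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A phase transition for geodesic networks in Liouville quantum gravity}
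\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Liouville quantum gravity (LQG) metric exists for every parameter $\xi>0$ and has a background charge $Q=Q(\xi)$. Throughout the subcritical phase, there are points joined to the origin by three geodesics and pairs of points joined by nine. We show that this universality breaks down, and that the threshold is exactly the solution $\xi_*$ of $Q(\xi)=\xi$, which lies inside the supercritical phase. For every $\xi>\xi_*$, no point is joined to the origin by three geodesics and no two points are joined by more than six. For every $\xi$ in an interval $(\xi_0,\xi_*)$, points with three geodesics and pairs with nine are dense. We also prove that three and nine are upper bounds for all $\xi>0$. Existence is left open at $\xi_*$ and in the intermediate range $3\xi/2\le Q<2$.
\end{abstract}

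\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $h$ be a whole-plane Gaussian free field (GFF) with average zero on the unit circle, and fix $\xi>0$. The \emph{LQG metric} $D_h$ is obtained by weighting Euclidean length by $e^{\xi h}$. More precisely, one mollifies $h$ at scale $\ep$, minimizes $\int e^{\xi h_\ep}\,|dz|$ over paths, divides by a constant of size $\ep^{1-\xi Q+o(1)}$, and sends $\ep\to0$ \cite{DDDF,GM-unique,DG-tight,DG-unique}. The exponent $Q=Q(\xi)$ is positive, continuous and non-increasing. It tends to $\infty$ as $\xi\to0$ and to $0$ as $\xi\to\infty$. No formula for it is known.

Three phases are distinguished. The \emph{subcritical} phase $Q>2$ is $\gamma$-LQG with $\gamma\in(0,2)$ and $Q=2/\gamma+\gamma/2$. The \emph{critical} phase $Q=2$ occurs at $\xi\approx0.42$. In both, $D_h$ induces the Euclidean topology (see \cite{DG-crit} for the critical case). In the \emph{supercritical} phase $Q<2$, the matter central charge $25-6Q^2$ lies in $(1,25)$. There is then a dense set of \emph{singular points}, which are at infinite distance from all other points. The non-singular points form a geodesic space of infinite Hausdorff dimension \cite{Pf}.

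Counts of geodesics have so far been the same in every planar model in which they have been determined. In the Brownian map, which corresponds to $\gamma=\sqrt{8/3}$, the maximal number of geodesics from a typical point is three \cite{LG}, and the maximal number between two points is nine \cite{AKM,MQ}. Nine is also the maximum in the directed landscape \cite{Dau}. For all $\gamma\in(0,2)$, Gwynne \cite{Gw} proved that the maximum from a typical point is three and that pairs with nine geodesics are dense. He bounded the number of geodesics between any two points by a constant, conjectured that it can be taken to be nine, and asked which of these results survive in the supercritical phase \cite[Remark 1.8]{Gw}. Since then, strong confluence of geodesics \cite{BK} and a lower bound of two for the dimension of geodesic three-stars \cite{BGH} have been obtained for $\gamma\in(0,2)$. Confluence from a typical point holds for all $\xi$ \cite{DG-conf}.

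We show that the upper bounds survive for all $\xi$, but that the networks themselves undergo a phase transition. Three Voronoi cells in the plane always have a common boundary point, for topological reasons. The transition is the value of $\xi$ at which this point becomes singular. It can be located exactly, although the function $Q$ is unknown.

\subsection{Main results}

The equation $Q(\xi)=\xi$ has a unique solution $\xi_*$, and $Q(\xi_*)<2$. We have $\xi>Q$ if and only if $\xi>\xi_*$.

\begin{thm}\label{thm-origin}
For each $\xi>0$, almost surely every point is joined to $0$ by at most three $D_h$-geodesics, and the points joined to $0$ by at least two are dense in $\C$. Moreover, a.s.\ the following is true.
\begin{enumerate}
\item If $\xi>Q$, no point is joined to $0$ by three geodesics.
\item If $\xi<Q<3\xi/2$, or if $Q\ge2$, the points joined to $0$ by three geodesics are dense in $\C$.
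\end{enumerate}
\end{thm}

By continuity of $Q$, case 2 contains an interval $(\xi_0,\xi_*)$. Thus $\xi_*$ is the supremum of the parameters for which three geodesics occur. The case $Q>2$ of the theorem is due to \cite{Gw}.

\begin{thm}\label{thm-pairs}
For each $\xi>0$, almost surely any two points are joined by at most nine $D_h$-geodesics, and the pairs joined by at least four are dense in $\C\times\C$. Moreover, a.s.\ the following is true.
\begin{enumerate}
\item If $\xi>Q$, any two points are joined by at most six geodesics.
\item If $\xi<Q<3\xi/2$, or if $Q\ge2$, the pairs joined by nine geodesics are dense in $\C\times\C$.
\end{enumerate}
\end{thm}

The upper bounds three and nine are proven in Section~\ref{sec-count}. We use the perturbation method of \cite{Gw}, with a deterministic planar estimate in place of the finiteness of the dimension. Section~\ref{sec-gates} constructs annuli that geodesics can cross at only three points. The phase transition is proven in Section~\ref{sec-transition}, by a mass transport over the M\"obius group which exchanges a Voronoi vertex with its sources.

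\subsection{Open problems}

Our theorems leave two parameter ranges undecided.

\begin{ques}\label{ques-gap}
Are there points joined to $0$ by three geodesics when $3\xi/2\le Q<2$? Are there any when $\xi=\xi_*$?
\end{ques}

We expect the answers to be yes and no, respectively. Whenever $\xi<Q$, Lemma~\ref{lem-vertex} shows that the lengths of a sequence of annuli around a Voronoi vertex are $p$-summable for each $p>2Q/\xi-2$. To conclude that the vertex is non-singular we need $p=1$. This is the only source of the restriction $Q<3\xi/2$.

\begin{ques}
Is the $D_h$-Hausdorff dimension of the set of geodesic three-stars equal to $2\min\{1,Q/\xi\}$? What is the maximal number of geodesics between two points for $\xi>\xi_*$?
\end{ques}

The formula is suggested by the scaling relation~\eqref{eq-scale}. We do not prove it.

\section{Preliminaries}

\subsection{Basic notation}

We write $D=D_h$, and $D(\cdot,\cdot\,;U)$ for the infimum of the lengths of paths in $U$. Topological terms refer to the Euclidean topology. Geodesics are parametrized by length. A point $p$ is \emph{between} $x$ and $y$ if $D(x,p)+D(p,y)=D(x,y)<\infty$. A \emph{rational point} is an element of $\mathbb Q^2$. An \emph{annulus} is the open region between two disjoint Jordan curves, and a path \emph{crosses} it if it joins these two curves. The quantities $D(\text{across }A)$ and $D(\text{around }A)$ are the infima of the lengths of paths which cross $A$, and of loops in $A$ which separate its boundary curves. Events defined by the existence of points or paths are analytic, hence measurable.

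\subsection{Known properties of the LQG metric}

The metric $D_h$ is a lower semicontinuous length metric with the following properties \cite[Theorem 1.8 and Proposition 1.9]{DG-unique}. It is \emph{local}: $D(\cdot,\cdot\,;U)$ is determined by $h|_U$ for open $U$. It satisfies \emph{Weyl scaling}: adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$. It is covariant under complex affine maps, in the sense of Proposition~\ref{prop-mobius} below. We also use the following facts from \cite{Pf}; see also \cite[Section 2]{DG-conf}.
\begin{enumerate}[(F1)]
\item Almost surely, rational points are non-singular, any two non-singular points are joined by a geodesic, and $D$-bounded sets are bounded.
\item For a fixed bounded annulus, the distances across and around it have finite moments of all positive and negative orders.
\item Almost surely, the rational points are $D$-dense among the non-singular points. Each non-singular $z$ is surrounded by \emph{small loops}: Jordan curves whose diameter, $D$-length and $D$-distance from $z$ are arbitrarily small.
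\end{enumerate}
In particular, every annulus contains a separating Jordan curve of finite length. We record two consequences.
\begin{enumerate}[(C1)]
\item By lower semicontinuity, paths of bounded length in a compact set have uniformly convergent subsequences, and length is lower semicontinuous along them. So internal geodesics exist in compact sets.
\item Let $x,y,\wt y$ be non-singular with $x\ne y,\wt y$, and let $x_n\to x$ and $y_n\to y$ be non-singular. Then $D(x_n,y)-D(x_n,\wt y)\to D(x,y)-D(x,\wt y)$. Moreover, geodesics from $x_n$ to $y_n$ have subsequences which converge in Hausdorff distance to a geodesic from $x$ to $y$. This holds because the paths involved cross the small loops around $x$ and $y$.
\end{enumerate}

\subsection{The Liouville field}

Let $G=\mathrm{PSL}_2(\C)$ be the M\"obius group. It is unimodular, and we write $dg$ for Haar measure. For $g\in G$, put $h^g:=h\circ g+Q\log|g'|$.

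\begin{prop}\label{prop-mobius}
For each $g\in G$, a.s.\ the $D_{h^g}$-length of every path $P$ in $\C\setminus\{g^{-1}(\infty)\}$ equals the $D_h$-length of $g\circ P$.
\end{prop}

For $Q>2$ this is contained in \cite{GM-conf}. For $Q\le2$ it was anticipated in \cite{DG-unique}, and we prove it in the appendix.

Let $\LL$ be the infinite measure obtained as the law of $h-2Q\log\max\{|\cdot|,1\}+c$, where $c$ is sampled independently from $e^{-2Qc}\,dc$. On the unit disk $\DD$, this field is a whole-plane GFF plus a constant.

The measure $\LL$ is invariant under $h\mapsto h^g$. This is the computation of \cite{DKRV}, which does not depend on the value of $Q$. Indeed, invariance under $z\mapsto1/z$ is immediate. An affine map replaces the unit circle in the definition by another circle, which by Girsanov's theorem changes $\LL$ only by a constant factor. These factors define a character of $G$, so they equal one.

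Under $\LL$, Proposition~\ref{prop-mobius} defines $D$ on the whole sphere $\Ch$. By local absolute continuity, (F3), (C1), (C2) and the existence of geodesics continue to hold.

\subsection{Confluence of geodesics}

For each fixed $o\in\C$, the following is true a.s.\ \cite[Theorems 1.6 and 1.7]{DG-conf}.
\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item Any two geodesics from $o$ share a non-trivial initial segment. In particular, $o$ is not an interior point of a geodesic.
\item Let $0<t<s$ and let $U$ be a component of the complement of the closed $D$-ball of radius $s$ about $o$. The leftmost geodesics from $o$ to points of $\partial U$ occupy only finitely many positions at time $t$.
\end{enumerate}
In \cite{DG-conf}, (F5) is stated for the unbounded component. The general case follows by sending a rational point of $U$ to $\infty$, using Proposition~\ref{prop-mobius} and local absolute continuity. We only use that a geodesic which is unique is leftmost.

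\section{Upper bounds on the number of geodesics}\label{sec-count}

The goal of this section is the following proposition.

\begin{prop}\label{prop-count}
Almost surely, two rational points are joined by a unique geodesic, a rational point is joined to any point by at most three, and any two points are joined by at most nine. If each rational point is joined to any point by at most two geodesics, then any two points are joined by at most six.
\end{prop}

We first show that, as seen from a surrounding loop, an endpoint has only two degrees of freedom. A perturbation of the field then bounds the number of independent ties between geodesics, and the rest is combinatorics.

\subsection{Distances to a loop}

For unweighted planar graphs, the quadratic bound in Step 2 below is the subject of \cite{FMW}. We include a short derivation.

\begin{lem}\label{lem-pack}
Let $\Omega$ be a closed Jordan domain whose boundary has $D$-length $L<\infty$. Put $f_z:=D(z,\cdot\,;\Omega)|_{\partial\Omega}$, and consider points $z\in\Omega$ for which $f_z$ is finite. For $\delta\in(0,L)$, a set of such points with $\osc(f_z-f_{z'})\ge\delta$ for all $z\ne z'$ has at most $C(L/\delta)^2$ elements, where $C$ is universal.
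\end{lem}

\begin{proof}
\textit{Step 1: reduction to a quadrangulation.}
Take a finite such set, with at least two elements. Mark finitely many points of $\partial\Omega$, at spacing at most $\delta/100$. Join each $z$ to each marked point by a geodesic in $\Omega$. Add these geodesics one at a time, rerouting each along the existing edges between its first and last visits to them, so that their union is a finite graph. Join consecutive marked points by edges drawn outside $\Omega$, with the lengths of the corresponding boundary arcs.

Round all edge lengths to even multiples of a very small unit, and subdivide. Fill each inner face with a tall quadrangulated cylinder, capped by any quadrangulation; this creates no shortcuts. We obtain a quadrangulation with graph distance $d$ and a simple outer cycle of some length $n$. Call the restriction of $d(v,\cdot)$ to the outer cycle, modulo constants, the \emph{pattern} of the vertex $v$, and compare patterns in the norm $\osc$. Patterns of neighbors are within distance $2$. The patterns of our points are at least $9R$ apart, where $R:=\delta n/(10L)$ can be made as large as we like.

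\step{Step 2: there are at most $n^2/4+1$ patterns.}
For vertices $v,v'$ and a half-integer $c$, the sets where $d(v,\cdot)-d(v',\cdot)$ is less than $c$ and greater than $c$ are connected. Indeed, the first contains the geodesics from its points to $v$, and the second those to $v'$. So these sets cannot alternate on the outer cycle.

Encode a pattern by the set of the $n/2$ edges along which it increases. If $I,J$ are two such sets, it follows that $I\setminus J$ and $J\setminus I$ do not alternate in the cyclic order. That is, $I$ and $J$ are weakly separated. A weakly separated family of $k$-subsets of an $n$-cycle has at most $k(n-k)+1$ members \cite{Sc}.

\step{Step 3: each point accounts for many patterns.}
Follow a path from one of our points $z$ until the pattern first lies at distance at least $R$ from that of $z$. There are outer vertices $s,t$ such that $H:=d(\cdot,s)-d(\cdot,t)$ changes by at least $R$ along this path.

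Let $c$ be a half-integer crossed by $H$. The edges between the connected sets $\{H<c\}\ni s$ and $\{H>c\}\ni t$ form a dual cycle through the outer face. Follow it from our path to the outer face. Along the way $H=c+O(1)$, and the pattern moves by $O(1)$ at each step. So either the pattern of $z$ is within $3R$ of that of an outer vertex, or we meet at least a constant times $R$ distinct patterns within $3R$ of it.

The first alternative occurs for $O(n/R)$ points $z$. For each other $z$ we vary $c$, and find at least a constant times $R^2$ patterns within $3R$ of its own. These families are disjoint, so Step 2 leaves $O(n^2/R^2)$ such points.
\end{proof}

\subsection{Perturbing the field}

\begin{lem}\label{lem-rank}
Almost surely, for all $z,w$, the length measures of the geodesics from $z$ to $w$ span an affine space of dimension at most $4$. The dimension is at most $2$ if $z$ is rational, and is $0$ if both points are rational.
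\end{lem}

\begin{proof}
Let $n=5$, $3$ or $1$, according to the case. If the claim fails, there are smooth compactly supported functions $\phi=(\phi_1,\dots,\phi_n)$, with supports avoiding $z,w$, and geodesics $P^0,\dots,P^n$ from $z$ to $w$, such that the vectors $\int_{P^k}\phi$ affinely span $\R^n$. By a countable union, it suffices to rule this out with the following data fixed.
\begin{itemize}
\item The functions $\phi$, a bound on $D(z,w)$, and the rational endpoints, if any.
\item For each other endpoint, a round annulus surrounding it. The closed disks bounded by these annuli are disjoint from each other, from the rational endpoints and from the supports of $\phi$.
\item Vectors $m^k$ and $\eta>0$ such that $|\int_{P^k}\phi-m^k|\le\eta$ and $\max_{k,l}(m^l-m^k)\cdot y\ge3\eta|y|$ for all $y\in\R^n$.
\end{itemize}
Let $X$ be the set of $x\in\R^n$ for which $h+x\cdot\phi$ satisfies the resulting event, and write $D_x$ for the metric of this field. Modulo constants, its law is equivalent to that of $h$. So by Fubini's theorem it is enough to show that $X$ is a.s.\ Lebesgue null.

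In each annulus choose a separating Jordan curve of finite length, and define $f_z,f_w$ as in Lemma~\ref{lem-pack}. These do not depend on $x$. Let $x$ and $x'=x+y$ be nearby elements of $X$, with endpoints $(z,w)$ and $(z',w')$. Suppose that $\osc(f_z-f_{z'})$ and $\osc(f_w-f_{w'})$ are at most $\delta$. By Weyl scaling, for all $k,l$,
\begin{align*}
D_{x'}(z,w)-D_x(z,w)&\le\xi m^k\cdot y+\xi\eta|y|+O(|y|^2),\\
D_{x'}(z',w')-D_x(z',w')&\ge\xi m^l\cdot y-\xi\eta|y|-O(|y|^2).
\end{align*}
Decomposing paths at the two curves shows that the left sides differ by $O(\delta)$. Hence $|y|=O(\delta)$. By Lemma~\ref{lem-pack}, $X$ is locally covered by $O(\delta^{-(n-1)})$ sets of diameter $O(\delta)$, so it is null.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-count}}

\textit{Step 1: the network is a finite graph.}
Two geodesics from $z$ to $w$ differ on at most four time intervals, since they can be exchanged independently on each. So the union of finitely many of them is a finite directed acyclic graph, all of whose paths from $z$ to $w$ are geodesics. View these paths as $0$--$1$ vectors indexed by edges. By Lemma~\ref{lem-rank}, they span an affine space of dimension $f\le4$, so there are at most $2^f$ of them. We may therefore take the graph of all geodesics from $z$ to $w$. Let $N$ be their number.

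\step{Step 2: a constraint at each vertex.}
This step follows \cite[Section 4.4]{Gw}. Let $n^-(v)$ and $n^+(v)$ be the numbers of paths from $z$ to $v$ and from $v$ to $w$. If $v\ne w$ and $n^-(v)\ge2$, the paths to $v$ contain a Jordan curve. Take a rational point $q$ which this curve separates from $w$. A geodesic from $q$ to $w$ meets the curve, so it can be rerouted through $v$. Hence $n^+(v)$ is at most the number of geodesics from $q$ to $w$. The same holds with $z$ and $w$ exchanged.

\step{Step 3: counting.}
Suppose that $n^-(v)\ge2$ implies $n^+(v)\le K$, and let $N_f$ be the largest possible number of paths under this condition in dimension at most $f$. Let $v$ be a first vertex with $n^-(v)\ge2$. An edge into $v$ is used by $n^+(v)\le K$ paths, and the remaining paths have smaller dimension. Thus $N_f\le N_{f-1}+K$.

If $z$ is rational, then Step 2 and uniqueness between rational points give $K=1$. Also $f\le2$, so $N\le3$. In general we can therefore take $K=3$. We have $N_2\le4$, and we claim $N_3\le6$. This is clear if $n^+(v)\le2$. If $n^+(v)=3$, the paths through $v$ already have dimension at least $3$. So all paths pass through $v$, and $n^-(v)=2$. Hence $N_4\le9$.

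\step{Step 4: the bound six.}
Suppose rational points have at most two geodesics to any point. A vertex with $n^\pm\ge2$ then has $n^\pm=2$. Call the four paths through it a \emph{square}. Two such vertices on a common path have the same square, so distinct squares are disjoint. Each square gives one linear relation $\alpha\beta+\alpha'\beta'=\alpha\beta'+\alpha'\beta$ among paths, where $\alpha,\alpha'$ are its initial parts and $\beta,\beta'$ its final parts.

These relations span all linear relations. To see this, fix paths $\alpha_v$ from $z$ to $v$ and $\beta_v$ from $v$ to $w$. Modulo the square relations, a path equals the sum of $\alpha_ve\beta_{v'}$ over its edges $e=vv'$, minus the sum of $\alpha_v\beta_v$ over its interior vertices. This is a linear function of its $0$--$1$ vector. So if there are $s$ squares, then $4s\le N\le f+1+s\le5+s$. Hence $s\le1$ and $N\le6$. \qed

\section{Gates and rings}\label{sec-gates}

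In this section we show that geodesics near a geodesic from a rational point can be routed through a prescribed point of it. We then use this to build annuli with three entrances.

\subsection{Gates on typical geodesics}

The next lemma adapts confluence arguments of \cite{AKM,GPS}; compare also the $\mathcal X$-configurations of \cite{BK}.

\begin{lem}\label{lem-gate}
Almost surely, the following holds for each rational $o$, each geodesic $P:[0,T]\to\C$ from $o$, and all $0\le s<r<t<T$.
\begin{enumerate}[(a)]
\item $P|_{[0,t]}$ is the only geodesic from $o$ to $P(t)$.
\item There are neighborhoods $N$ of $P(s)$ and $N'$ of $P(t)$ such that $P(r)$ is between $x$ and $y$ for all non-singular $x\in N$ and $y\in N'$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: a one-sided statement.}
Let $x$ be non-singular, and suppose $p\ne x$ lies on every geodesic from $o$ to $x$. We claim that $p$ is between $o$ and $y$ for all non-singular $y$ near $x$.

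Fix $D(o,p)<t_1<t_2<D(o,x)$. Geodesics from $o$ to rational points near $x$ are unique, so by (F5) they occupy finitely many positions at time $t_1$. If one position is used by a sequence of rational points tending to $x$, then it is between $o$ and $x$, by (C2). The corresponding geodesics therefore pass through $p$. This proves the claim for rational $y$, and (F3) extends it to all $y$.

\step{Step 2: proof of (a).}
The number of geodesics from $o$ to $P(t')$ is non-decreasing in $t'$ and is at most three. So it takes the same value at some times $t<t'<t''<T$. Then every geodesic to $P(t'')$ passes through $P(t')$. If there were two geodesics to $P(t)$, Step 1 would give two geodesics to each rational point near $P(t'')$.

\step{Step 3: proof of (b).}
By the Schoenflies theorem, we may picture $P$ as a segment. Take a small box which $P$ crosses once, during a time interval contained in $(r,t)$. Let $p$ be a point of $P$ in the box. By Step 1 and (C2), there are rational points $b_1,b_2$ in the box, on opposite sides of $P$, whose geodesics from $o$ pass through $p$ and afterwards stay in the box. Let $F$ be the union of these two final segments.

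Apply Step 1 with root $b_i$ and target $P(s)$. It shows that $P(r)$ is between $x$ and $b_i$ for all non-singular $x$ near $P(s)$. Hence $P(r)$ is between $x$ and every point of $F$. By (a) and (C2), if $x$ is close to $P(s)$ and $y$ is close to $P(t)$, a geodesic from $x$ to $y$ separates $b_1$ from $b_2$ in the box. So it meets $F$, which proves (b).
\end{proof}

\subsection{Colorings and rings}

Take \emph{sources} $a=(a_1,a_2,a_3)$ and \emph{delays} $u\in\R^3$. The \emph{time} of a point $x$ is $\min_i\{u_i+D(a_i,x)\}$. We say that $x$ has \emph{color} $i$ if this minimum is finite and is attained only at $i$. All points between $a_i$ and $x$ then have color $i$. By (C2), so do all non-singular points near $x$. A triple of points is \emph{tricolored} if it has three different colors. We regard triples of delays or times as elements of the plane $\R^3/\R(1,1,1)$, with Lebesgue measure $\Leb$ and norm $\osc$. These differences of distances also underlie \cite{Dau,BGH}.

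We will often use the following \emph{duality}. Suppose that, for $(a,u)$, each $b_i$ has color $i$ and time $\tau_i$. Then, for $(b,-\tau)$, each $a_i$ has color $i$ and time $-u_i$. Indeed, both statements say that $u_i+D(a_i,b_j)>\tau_j$ for $i\ne j$. Points between $a_i$ and $b_i$ have the same color and opposite times in the two colorings. The correspondence $u\leftrightarrow-\tau$ preserves $\Leb$.

\begin{defn}
Let $A$ be an annulus, given together with a compact concentric subannulus $A^\circ$. We call $A$ a \emph{ring}, with \emph{gates} $Z=(Z_1,Z_2,Z_3)\in A^3$, if
\[
D(x,y;A)=\min_i\{D(x,Z_i;A)+D(Z_i,y;A)\}
\]
for all $x,y\in A$ on opposite sides of $A^\circ$.
\end{defn}

So a path which crosses a ring can be rerouted through a gate, at arbitrarily small cost. Each crossing by a geodesic has a gate between its endpoints. This has two immediate consequences.
\begin{enumerate}[(R1)]
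\item Suppose a ring separates the sources from a tricolored triple. Then its gates are tricolored, and beyond the ring the coloring is the one generated by the gates with their times as delays. A geodesic from a source to a point of its own color crosses the ring at most once, since otherwise one gate would have two different times.
\item Suppose the gates are the sources, and that each has its own color. Then a geodesic from $Z_i$ to a point of color $i$ never crosses the ring. The coloring on either side is determined by the field on the ring and on that side.
\end{enumerate}

Say that three geodesics $P_1,P_2,P_3$ from $o$ \emph{traverse} a closed annulus $\cN$ if the following holds. The point $o$ is outside $\cN$, the other endpoints are in its hole, and some homeomorphism $\cN\cong[0,1]\times S^1$ takes $P_i\cap\cN$ to $[0,1]\times\{\omega^i\}$, where $\omega=e^{2\pi\mathrm i/3}$.

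\begin{lem}\label{lem-ring}
Almost surely, whenever geodesics $P_1,P_2,P_3$ from a rational point traverse $\cN$, there is a smooth $\psi\ge0$ with the following properties. It belongs to a fixed countable family and is supported in $\cN\setminus\bigcup_iP_i$. For the field $h+\psi$, every annulus $A$ concentric with $\cN$, with $A^\circ\supset\cN$, is a ring.
\end{lem}

\begin{proof}
Choose separating Jordan curves $\sigma\subset(0,0.1)\times S^1$ and $\sigma'\subset(0.9,1)\times S^1$ of finite length, and let $R$ be the closed region between them. Let $C_i=[0.4,0.6]\times I_i$, where the $I_i$ are disjoint closed arcs about the points $\omega^i$. Let
\[
O:=\big((0.2,0.8)\times S^1\big)\setminus\textstyle\bigcup_i(P_i\cup C_i).
\]
By Lemma~\ref{lem-gate} and (C2), there are $Z_i\in P_i$ and neighborhoods $N_i,N_i'$ of two other points of $P_i$ with the following property. Any two non-singular points of $N_i$ and $N_i'$ are joined by a geodesic through $Z_i$ which stays in $C_i$. Take functions $\psi_n\ge0$ from a dense countable family, supported in $O$ and tending to $\infty$ locally uniformly on $O$.

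We claim that for large $n$, every $D_{h+\psi_n}$-shortest path in $R$ from a point of $\sigma$ to a point of $\sigma'$ visits both $N_i$ and $N_i'$, for some $i$. Such a path can be rerouted through $Z_i$ without increasing its length, so the claim implies the lemma.

Consider such paths $\Gamma_n$. Their lengths are bounded, because $\sigma$, $\sigma'$ and the $P_i$ avoid $O$. By (C1), along a subsequence their endpoints converge in $D$ and they converge uniformly to a path $\Gamma$ in $R\setminus O$. By lower semicontinuity, $\Gamma$ is shortest in $R\setminus O$. It passes from $\{0.2\}\times S^1$ to $\{0.8\}\times S^1$ inside some $P_i\cup C_i$. By Lemma~\ref{lem-gate}(a), it follows $P_i$ while doing so. Hence $\Gamma_n$ eventually visits $N_i$ and $N_i'$.
\end{proof}

\section{The phase transition}\label{sec-transition}

Throughout this section we put
\[
\theta:=2Q/\xi-2
\]
and assume that $\theta\ne0$. We work under $\LL$ until Section~\ref{sec-realize}.

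Here is the idea. We follow a point where three colors meet through smaller and smaller scales, and record the ratio $\rho$ of the local length scale to the initial one. Lebesgue measure on delays scales like length squared, and $\LL$ scales like length to the power $-2Q/\xi$. Exchanging the two ends by a M\"obius map therefore shows that $\rho^\theta$ has bounded mean. A non-degenerate random walk $\log\rho$ with this property drifts to $-\infty$ if $\theta>0$, and to $+\infty$ if $\theta<0$. Rings provide the independence needed to make this precise.

Section~\ref{sec-template} states the main estimate, and Sections~\ref{sec-planar}--\ref{sec-vertex} prove it. Sections~\ref{sec-realize} and~\ref{sec-proofs} apply it to geodesics from a fixed point.

\subsection{Templates}\label{sec-template}

A \emph{template} consists of the following deterministic data, together with a set $\cE$ described below.
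\begin{itemize}
\item Polygonal annuli $A_1,\dots,A_4\subset\DD$ with disjoint closures, each surrounding the next, and subannuli $A_j^\circ$. We let $A$ be the annulus formed by $A_2$, $A_3$ and the region between them.
\item A rational triple $a$ outside $\ol A_1$, and a rational triple $a'$ surrounded by $\ol A_4$.
\item Linearly independent smooth functions $f_0,f_1,f_2$. The function $f_0$ is $0$ near $\ol A_2$ and outside it, and is $1$ near $\ol A_3$ and inside it. The functions $f_1,f_2$ are supported between $\ol A_2$ and $\ol A_3$.
\item Closed Jordan domains $K_1^\pm\subset\dots\subset K_4^\pm$ in $\Ch\setminus\ol A$, each in the interior of the next. The interior of $K_1^-$ contains $\ol A_1$ and its outside. The interior of $K_1^+$ contains $\ol A_4$ and its hole.
\end{itemize}
When $A_2$ is a ring, we choose its gates $Z$ as a measurable function of $h|_{A_2}$ modulo constants. We choose the gates $Z'$ of $A_3$ in the same way. Put $\ell=D(\text{across }A_2)$ and $\ell'=D(\text{across }A_3)$. Write $h=h^\perp+\sum_jy_jf_j$, where $y\in\R^3$ gives the orthogonal projection in the Dirichlet inner product. Then $y$ is Gaussian and independent of $h^\perp$.

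Let $U$ be a region containing one or two nested rings. A \emph{calibration} of $U$ assigns a color and a time $\tau$ to each gate, subject to three conditions. Each ring has all three colors. For distinct gates $p,q$,
\[
|\tau(p)-\tau(q)|\le D(p,q;U),\qquad\text{with equality if and only if $p,q$ have the same color.}
\]
Finally, within a color the inner gate has the later time. The times on the outer ring determine those on the inner ring.

The last ingredient $\cE$ is a measurable set of pairs ($h|_A$ modulo constants, $u/\ell$). We write $(h,u)\in\cE$ for membership. We require the following, for some $M>0$.
\begin{enumerate}[(E1)]
\item If $(h,u)\in\cE$, then $A_2$ and $A_3$ are rings and $A$ has a calibration with times $u$ on $Z$. We write $u'$ for its times on $Z'$. Moreover, $|y|\le M$ and $\osc u\le M\ell$.
\item Fix $h^\perp$ and $u/\ell$, and condition the Gaussian vector $y$ on $\cE$, assuming this has positive probability. Then the conditional variance of $y_0$ given $u'/\ell'$ is a.s.\ at least $1/M$.
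\end{enumerate}
Define
\begin{align*}
W^-(h)&:=\{u:(h,u)\in\cE,\ A_1\text{ is a ring, and $(Z,-u)$ tricolors }a\},\\
W^+(h)&:=\{u:(h,u)\in\cE,\ A_4\text{ is a ring, and $(Z,u)$ tricolors }a'\},
\end{align*}
and $W:=W^-\cap W^+$. For $u\in W^\pm$, each gate has its own color, for both $u$ and $-u$. A \emph{vertex} of $(h,u)$ is an interior point of $K_1^+$ which lies in the closure of each of the three colors of $(Z,u)$.

\begin{prop}\label{prop-main}
Fix a template. For $\LL\otimes\Leb$-a.e.\ $(h,u)$ with $u\in W(h)$, the following is true. If $\theta<0$, every vertex is singular. If $0<\theta<1$, every vertex is non-singular.
\end{prop}

\subsection{Copies of the template}\label{sec-planar}

For $g\in G$, the copy of the template at $g$ is read from $h^g$ and transported by $g$. We write $Z(g)$ and $\ell(g)$ for its gates and its scale. Write
\[
g\prec_jg'\qquad\text{if}\qquad gK_j^+\cup g'K_j^-=\Ch .
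\]
This is a strict partial order, which becomes weaker as $j$ increases. It implies that $gA$ and $g'A$ are disjoint and nested.

\begin{lem}\label{lem-order}
There is a compact symmetric set $\mathcal K\subset G$ with the following property. If $g^{-1}g'\notin\mathcal K$, $j\le3$, and $gK_j^\pm\cap g'K_j^\pm\ne\emptyset$ for both signs, then $g,g'$ are $\prec_{j+1}$-comparable.
\end{lem}

\begin{proof}
Suppose $k_n\to\infty$ in $G$ and $k_nK_j^\pm$ meets $K_j^\pm$. Along a subsequence there are points $p,q$ such that $k_n\to p$ locally uniformly off $q$, and $k_n^{-1}\to q$ locally uniformly off $p$. By symmetry, assume $q\notin K_j^+$. Then $p\in K_j^+$. Hence $p\notin K_j^-$, which gives $q\in K_j^-$. So eventually $k_n$ maps the complement of $K_{j+1}^-$ into $K_{j+1}^+$.
\end{proof}

Take a Poisson process on $G$ with intensity $dg$, independent of $h$. Delete each point $g$ for which $g\mathcal K$ contains another point. The result $\Pi$ is a left-invariant point process of some intensity $\lambda>0$. Let $\mathbb P$ be its law and $\mathbb P_0$ its Palm law, under which $\mathrm{id}\in\Pi$.

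Since $\LL$ is invariant and $G$ is unimodular, the exchange formula and the Campbell formula of Palm theory \cite{Last} give the following. For $F\ge0$, with $F^*(h,\Pi,g):=F(h^g,g^{-1}\Pi,g^{-1})$,
\begin{equation}\label{eq-mtp}
\LL\otimes\mathbb P_0\Big[\sum_{g\in\Pi}F\Big]=\LL\otimes\mathbb P_0\Big[\sum_{g\in\Pi}F^*\Big],
\qquad
\lambda\,\LL\otimes\mathbb P_0\Big[\int F\,dg\Big]=\LL\otimes\mathbb P\Big[\sum_{g\in\Pi}F^*\Big].
\end{equation}
We also use scaling. Add a constant $c$ to $h$ and multiply $u$ by $e^{\xi c}$. Suppose $X\ge0$ is unchanged, while $\Lambda,\wt\Lambda>0$ are multiplied by $e^{\xi c}$. The density of $c$ under $\LL\otimes\Leb$ is then $e^{(2\xi-2Q)c}=e^{-\theta\xi c}$. Integrating over $c$ gives
\begin{equation}\label{eq-scale}
\LL\otimes\Leb\big[X;\ \wt\Lambda\in[1,e]\big]=\LL\otimes\Leb\big[X\,(\wt\Lambda/\Lambda)^\theta;\ \Lambda\in[1,e]\big].
\end{equation}

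\begin{defn}
Let $g\prec_4g'$ be points of $\Pi$ for which $gA_2$ and $g'A_2$ are rings. Write $(g,u)\to(g',v)$ if $(Z(g),u)$ tricolors $Z(g')$ with times $v$. This is a \emph{link}, with \emph{start} $(g,u)$ and \emph{end} $(g',v)$, if moreover $g\prec_2g'$, $u\in W^-(h^g)$ and $v\in W^+(h^{g'})$.

A \emph{relay} of the link is a point $g''\in\Pi$ such that $g\prec_3g''\prec_3g'$ and $(g,u)\to(g'',w)$ with $(h^{g''},w)\in\cE$.
\end{defn}

By duality, links and relays can equally be described using the backward coloring $(Z(g'),-v)$.

We also need links whose end is a loop. Let $\Omega$ be the complement of an open Jordan domain. Color $\Omega$ from a triple $b\subset\partial\Omega$ with delays $v$, using the internal metric of $\Omega$. Call $(g,u)$ a \emph{start for $(b,v)$} if $g\in\Pi$, $\ol{\Ch\setminus\Omega}\subset gK_1^+$, $u\in W^-(h^g)$, and $Z(g)$ is tricolored with times $-u$.

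\begin{lem}\label{lem-planar}
Two different links with the same start have $\prec_3$-comparable ends. Two different links with the same end have $\prec_3$-comparable starts. Two different starts for $(b,v)$ are $\prec_2$-comparable.
\end{lem}

\begin{proof}
Consider links from $(g_0,u)$ to $g$ and $g'$. Both $gK_2^-$ and $g'K_2^-$ contain $g_0K_2^-$. So by Lemma~\ref{lem-order}, it suffices to show that $gK_1^+$ meets $g'K_1^+$. Suppose not. Let $H$ be the closed outside of $g_0A_2$, and let $O,O'$ be the closed holes of $gA_4,g'A_4$. These three sets are disjoint.

By duality, we may move the sources to $g_0a\subset H$. The triples $ga'\subset O$ and $g'a'\subset O'$ are tricolored. For each $i$, consider the following paths of color $i$: the geodesic from its last exit of $H$ to the gate $Z_i(g_0)$, and the geodesics from this gate to their first visits of $O$ and of $O'$. By (R1) and (R2), these paths meet $H\cup O\cup O'$ only at their ends. Paths of different colors are disjoint. We have drawn $K_{3,3}$ as a minor in the sphere, which is impossible.

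The second assertion is the same argument for the backward coloring. For the third, let $H$ be a point of $\Ch\setminus\Omega$, joined to $b$ by three arcs in $\ol{\Ch\setminus\Omega}$. Let $O,O'$ be the closed outsides of $gA_1,g'A_1$. The triples $ga$ and $g'a$ are tricolored, because by (R2) the geodesics to them from the gates stay in $\Omega$. The same argument shows that $gK_1^-$ meets $g'K_1^-$. Lemma~\ref{lem-order} now applies with $j=1$.
\end{proof}

\subsection{Transience of the length scale}

\begin{lem}\label{lem-transient}
For $\LL\otimes\mathbb P_0\otimes\Leb$-a.e.\ $(h,\Pi,u)$, only finitely many links starting at $(\mathrm{id},u)$ have an end $g$ with $\ell(g)/\ell(\mathrm{id})\in[e^{-2},e^2]$.
\end{lem}

\begin{proof}
Let $\mu_k$ be the product of $\LL\otimes\mathbb P_0\otimes\Leb$ with counting measure on the links from $(\mathrm{id},u)$ having exactly $k$ relays, restricted to $\ell(\mathrm{id})\in[1,e]$. If the end is at $g$, put $\rho:=\ell(g)/\ell(\mathrm{id})$. By scaling, it suffices to prove that $\sum_k\mu_k[\rho^{\theta/2}]<\infty$.

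\step{Step 1: two moment bounds.}
Take two links with the same start. By Lemma~\ref{lem-planar}, one end precedes the other. The earlier end and all relays of its link are relays of the longer link. So a given start has at most one link with $k$ relays. By (E1) and (F2),
\[
\mu_k[1]\le\LL\big[\Leb(W^-);\ \ell\in[1,e]\big]\le C,
\]
with $C$ independent of $k$.

By~\eqref{eq-scale}, $\mu_k[\rho^\theta]$ is the mass of the same links, restricted instead to $\ell(g)\in[1,e]$. Use~\eqref{eq-mtp} to move the end to $\mathrm{id}$, and use duality to integrate over the times at the end. A given end also has at most one link with $k$ relays. Hence $\mu_k[\rho^\theta]\le C$ as well.

\step{Step 2: a local description of links.}
Fix $\Pi$ and an end $g$. By Lemma~\ref{lem-order}, the points $g''\in\Pi$ with $\mathrm{id}\prec_3g''\prec_3g$ are totally ordered by $\prec_4$. Fix $k$ of them, $g_1,\dots,g_k$, and consider the event that there is a link whose relays are exactly these. We then have nested rings
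\[
A_2,\quad g_1A_2,\ g_1A_3,\quad\dots,\quad g_kA_2,\ g_kA_3,\quad gA_2 .
\]
A \emph{chamber} is the union of two consecutive rings and the region between them. The first ring with its outside, and the last ring with its hole, also count as chambers.

We claim that $(\mathrm{id},u)\to(g,v)$ if and only if there are colors and times on all these gates, with times $u$ on the first ring and $v$ on the last, which calibrate every chamber. Suppose the relation holds, and take the actual colors and times. The required inequalities are clear. Equality holds within a color because, by (R1), the geodesic between consecutive gates of that color stays in their chamber. Conversely, any path can be cut at gates into pieces which each lie in one chamber, at arbitrarily small cost. Summing the inequalities over the pieces shows that the assigned colors and times are the true ones.

The same cutting argument applies to a point of a chamber which lies outside the rings. Its color and time, in the forward or backward coloring, are computed from the gates and the internal metric of that chamber.

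\step{Step 3: conditional independence.}
Let $y^j\in\R^3$ be the vector $y$ of the field $h^{g_j}$. The functions $f_i\circ g_j^{-1}$ are supported in $\DD$, and are orthogonal for different $j$. Also $\log|g_j'|$ is harmonic near the supports of the $f_i$. So the $y^j$ are independent Gaussian vectors with the law of $y$, independent of the remaining part of $h$. Condition on this remaining part and on $u$.

Let $s_j$ and $s_j'$ be the times on the gates of $g_jA_2$ and $g_jA_3$, divided by $\ell(g_j)$ and $\ell'(g_j)$ respectively. In every chamber other than the $g_jA$, changing the $y^j$ only adds a constant to the field. Hence $s_j$ is a function of $s'_{j-1}$, and $s'_j$ is a function of $(s_j,y^j)$.

By Step 2, our event is the intersection of the events $\{(h^{g_j},\ell(g_j)s_j)\in\cE\}$ with conditions on the other chambers. The latter include the conditions on $W^-$ at the start and $W^+$ at the end, and the absence of further relays. They depend on the $y^j$ only through $(s_1',\dots,s_k')$. So if we condition also on $(s'_1,\dots,s'_k)$, the $y^j$ are independent under $\mu_k$. Each has one of the conditional laws in (E2).

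\step{Step 4: conclusion.}
Let $\mathcal F$ be generated by everything we have conditioned on. By Weyl scaling, $\rho$ is an $\mathcal F$-measurable factor times $\exp(\xi\sum_jy_0^j)$. Each $y^j_0$ is bounded by $M$ and has conditional variance at least $1/M$. Since $\theta\ne0$, there is $c>0$ such that
\[
\mu_k[\rho^{\theta/2}\mid\mathcal F]\le(1-c)^k\,\mu_k[\rho^\theta\mid\mathcal F]^{1/2}.
\]
By Cauchy--Schwarz and Step 1, $\mu_k[\rho^{\theta/2}]\le C(1-c)^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}\label{sec-vertex}

Let $B$ be the closed disk of radius $1/8$ about $0$. Let $\sigma=\sigma(h)$ be a separating Jordan curve in $\{1/8<|z|<1/4\}$ whose length $L$ is at most twice the distance around this annulus. We choose it as a function of $h|_\DD$ modulo constants. Let $\Lambda>0$ be a function of $h|_\DD$ which scales like a length and which, for the whole-plane GFF, has moments of all orders. Put
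\[
\mathcal G(h,u):=\{g\in G:\ g\ol\DD\subset K_1^+\text{ and $gB$ contains a vertex of }(h,u)\}.
\]

\begin{lem}\label{lem-vertex}
Let $F:(0,\infty)\to[0,\infty)$ be measurable, with $\sum_{j\in\mathbb Z}e^{-j\theta}\sup_{[e^j,e^{j+1}]}F<\infty$. For a.e.\ $(h,u)$ with $u\in W(h)$,
\[
\int_{\mathcal G(h,u)}F(\Lambda(h^g))\,dg<\infty .
\]
\end{lem}

\begin{proof}
Call a start \emph{$m$-good} if the number of links in Lemma~\ref{lem-transient} is at most $m$. Almost every start is $m$-good for some $m$. By scaling, it suffices to show that the $\LL\otimes\mathbb P_0\otimes\Leb\otimes dg$-measure of
\begin{equation}\label{eq-target}
\big\{u\in W,\ (\mathrm{id},u)\text{ is $m$-good},\ g\in\mathcal G,\ \ell\in[1,e],\ \Lambda(h^g)/\ell\in[e^j,e^{j+1}]\big\}
\end{equation}
is at most $C_me^{-j\theta}$.

By~\eqref{eq-scale}, at the cost of a factor $Ce^{-j\theta}$, we can replace $\ell\in[1,e]$ by $\Lambda(h^g)\in[1,e]$. Then $\ell\in[e^{-j-1},e^{-j+1}]$. By~\eqref{eq-mtp}, we can move $g$ to $\mathrm{id}$. We are left with $\LL\otimes\mathbb P[S;\ \Lambda\in[1,e]]$, where $S$ is the sum over $g\in\Pi$ of the measure of the set of $u\in W(h^g)$ with these properties:
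\begin{itemize}
\item $\ol\DD\subset gK_1^+$, and the three colors of $(Z(g),u)$ accumulate at a point of $B$;
\item $(g,u)$ is $m$-good, and $\ell(g)\in[e^{-j-1},e^{-j+1}]$.
\end{itemize}
We will show that $S\le C(m+1)L^2$. This suffices, because $\LL[L^2;\Lambda\in[1,e]]$ is a constant times $\E[L^2\Lambda^\theta]$, which is finite by (F2).

\step{Step 1: a tricolored triangle.}
The polygonal decomposition used here is in the spirit of \cite{Iv}. Let $\Omega$ be the closed outside of $\sigma$, and parametrize $\sigma$ by length. A \emph{dyadic triangle} of level $n\ge1$ is a triple $\sigma(k2^{-n}L)$, $\sigma((k+\frac12)2^{-n}L)$, $\sigma((k+1)2^{-n}L)$.

Take $(g,u)$ counted in $S$, and color $\Omega$ using its internal metric. Stop geodesics to points of the three colors near $B$ when they first hit $\sigma$. This shows that all three colors appear on $\sigma$, and hence at dyadic points. For a.e.\ $u$, every dyadic point has a color.

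There are no four points in cyclic order on $\sigma$ of which the first and third have color $i$ while the other two have colors different from $i$. Indeed, the geodesics from $Z_i(g)$ to the first and third points would separate the other two in $\Omega$. But those two are joined, through the outside of $gA_2$, by their own geodesics from the sources $ga$. By (R2), this connection avoids the geodesics of color $i$.

Consider the first dyadic subdivision containing all three colors, and a new midpoint carrying a new color. By the last paragraph, its two neighbors have different colors. So some dyadic triangle $b$ is tricolored. By duality, $(g,u)$ is a start for $(b,v)$, where $v$ is obtained from $u$ by a measure-preserving map.

\step{Step 2: each $(b,v)$ is used at most $m+1$ times.}
By Lemma~\ref{lem-planar}, the starts for $(b,v)$ are totally ordered by $\prec_2$. Let $(g,u)$ and $(g',w)$ be two of those counted in $S$, with $g\prec_2g'$. The ring $g'A_2$ separates $Z(g)$ from $b$. So by duality and (R1), $(g,u)\to(g',w)$ for the internal metric of $\Omega$.

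This remains true for the full metric. Indeed, a path from $Z(g)$ which leaves $\Omega$ has already crossed $g'A_2$, and each gate of $(Z(g'),w)$ has its own color. So such a path reaches $Z(g')$ strictly later than the times $w$. As $w\in W^+(h^{g'})$, we have a link, with $\ell(g')/\ell(g)\in[e^{-2},e^2]$. Since the first start in any finite collection is $m$-good, there are at most $m+1$ of them.

\step{Step 3: summing over triangles.}
If $(b,v)$ has a start, then each point of $b$ has its own color. For a triangle of level $n$ this forces $\osc v\le2^{-n}L$. Hence
\[
S\le C(m+1)\sum_{n\ge1}2^n(2^{-n}L)^2\le C(m+1)L^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Fix a small compact neighborhood $\mathcal V$ of $\mathrm{id}$ in $G$. For a vertex $z$, let $\mathcal V_n$ be the set of maps $z+2^{-n}k(\cdot)$ with $k\in\mathcal V$. These sets are disjoint and have equal Haar measure. They lie in $\mathcal G$ for large $n$.

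Suppose $\theta<0$. Take $\Lambda=D(\text{across }\{1/8<|\cdot|<1/4\})$ and $F=\one_{(0,1]}$. If $z$ were non-singular, the final segments of a geodesic to $z$ would show that $\Lambda(h^g)\le1$ on $\mathcal V_n$ for all large $n$. This contradicts Lemma~\ref{lem-vertex}.

Suppose $0<\theta<1$. Take $\Lambda=L+D(\text{across }\{1/100<|\cdot|<1/2\})$ and $F(x)=\min\{x,1\}$. Lemma~\ref{lem-vertex} applies, and gives $g_n\in\mathcal V_n$ with $\sum_n\Lambda(h^{g_n})<\infty$. A crossing path for $g_n$ meets the loops for both $g_n$ and $g_{n+1}$. So these loops and crossings contain a path of finite length which converges to $z$. By lower semicontinuity, $z$ is non-singular.
\end{proof}

\subsection{Building a template from three geodesics}\label{sec-realize}

\begin{lem}\label{lem-realize}
Suppose that, with positive probability for the whole-plane GFF, three geodesics $P_1,P_2,P_3$ from a rational point $o$ traverse a closed annulus. Apply a suitable deterministic scaling, and add to the field a suitable deterministic smooth function $\psi\ge0$. Then there are a template and an event of positive $\LL$-measure on which the following holds.
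\begin{enumerate}[(a)]
\item The $P_i$ are geodesics in $\DD$. They cross $A_1,\dots,A_4$, within which they are disjoint, and $Z_i\in P_i$ after relabeling.
\item The vector $u(h):=(D(o,Z_i))_i$ belongs to $W(h)$.
\item The conclusion of Proposition~\ref{prop-main} holds for $(h,u(h))$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: the rings.}
Apply Lemma~\ref{lem-ring} in four disjoint subannuli of the traversed annulus $\cN$, and let $\psi$ be the sum of the four functions. Raising the field off the $P_i$ keeps them geodesics. Choose polygonal annuli $A_j\subset\cN$ containing the four subannuli. All choices below come from countable families, so we can make them deterministic on an event of positive probability.

Adding $\psi$ preserves the measure class, so Lemma~\ref{lem-gate} still applies. By (F1), we can scale so that $\cN$ lies in $\DD$ and $D(o,\partial\DD)$ is much larger than the lengths of the $P_i$. The configuration then has positive $\LL$-measure. Each $P_i$ crosses each ring, so by Lemma~\ref{lem-gate}(a) it contains one of its gates.

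\step{Step 2: the colors.}
By Lemma~\ref{lem-gate}(a), points of $P_i\cap\cN$ after $Z_i$ have color $i$ for $(Z,u(h))$. Likewise, those before $Z_i$ have color $i$ for $(Z,-u(h))$. So we can choose rational triples $a,a'$ near the $P_i$ which are tricolored as required. They remain tricolored for all $u$ close to $u(h)$. Also, the times $D(o,\cdot)$ calibrate $A$.

\step{Step 3: $u(h)$ has a density.}
Let $U$ be the union of $A_2$ and its hole. Take two non-negative bump functions supported off $\ol U$, such that the $i$th is positive somewhere on $P_i$ and vanishes near the other two geodesics. Condition on everything except the two corresponding Gaussian coordinates of $h$.

The vector $u(h)$ is a locally Lipschitz function of these coordinates. At a point of differentiability, the derivative of $D(o,Z_i)$ equals that of the length of its geodesic. So the Jacobian is non-zero a.e.\ on our event. By the area formula, on this event $u(h)$ has a conditional density given $h|_U$.

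\step{Step 4: the set $\cE$.}
Choose bump functions $f_1,f_2$ between $A_2$ and $A_3$ in the same way. Let $\cE_0$ be the set of $(h,u)$ for which $A_2,A_3$ are rings, $A$ has a calibration with times $u$ on $Z$, and $u'$ has non-zero Jacobian in $(y_1,y_2)$. As in Step 3, $(h,u(h))\in\cE_0$ a.e.\ on our event.

For fixed $h^\perp$ and $u/\ell$, the pair $(y_0,u'/\ell')$ has a density on $\cE_0$. So the conditional law of $y_0$ given $u'/\ell'$ has no atoms. Restrict to bounded $y$ and $u/\ell$, and then discard the values of $u'/\ell'$ for which the conditional variance is small. This exhausts $\cE_0$, up to a null set, by countably many sets satisfying (E1) and (E2). By Step 3, one of these sets $\cE$ contains $(h,u(h))$ on an event of positive measure. This gives (a) and (b).

\step{Step 5: proof of (c).}
By (R2), the coloring of $K_1^+$ can be computed in the internal metric of $U$. Let $\mathcal B$ be the set of $u$ with $(h,u)\in\cE$ for which, with this coloring, the conclusion of Proposition~\ref{prop-main} fails. This set depends only on $h|_U$. By Step 3, almost everywhere on the event $\{u(h)\in\mathcal B\}$, the point $u(h)$ is a density point of $\mathcal B$. By Step 2, $\mathcal B\cap W(h)$ then has positive Lebesgue measure. By Proposition~\ref{prop-main}, this happens only on a null set.
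\end{proof}

\subsection{Proofs of Theorems~\ref{thm-origin} and~\ref{thm-pairs}}\label{sec-proofs}

The upper bounds three and nine are in Proposition~\ref{prop-count}. It remains to treat the two sides of the transition and to prove the density statements.

\begin{proof}[Proof of assertion 1 of both theorems]
Let $\xi>Q$, so that $\theta<0$. Suppose that with positive probability three geodesics join a rational point $o$ to a point $z$. By Lemma~\ref{lem-gate}(a), their final segments meet only at $z$. So they traverse a small annulus around $z$.

Apply Lemma~\ref{lem-realize}. Points of $P_i$ near $z$ have color $i$, so $z$ is a non-singular vertex. This contradicts (c). Hence each rational point has at most two geodesics to any point, and the bound six follows from Proposition~\ref{prop-count}.
\end{proof}

\begin{lem}\label{lem-exist}
For each $\xi$, with positive probability some point is joined to a rational point by two geodesics. If $0<\theta<1$ or $Q\ge2$, the same is true with three geodesics.
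\end{lem}

\begin{proof}
\textit{Step 1: two geodesics.}
Suppose all geodesics from $0$ are unique. Choose rational points $b,b'$ and an interior point $p$ of the geodesic to $b$ which is not on the geodesic to $b'$. Using a small loop around $p$, join $b$ to $b'$ by a path of finite length avoiding $p$. On this path, the set of $x$ such that $p$ is between $0$ and $x$ is closed. It is also open, by Step 1 of Lemma~\ref{lem-gate}. It contains $b$ but not $b'$, which is a contradiction.

\step{Step 2: a vertex exists.}
By (F4), the geodesics from $o$ to three other rational points form a tree with these points as leaves. So they traverse some annulus, and Lemma~\ref{lem-realize} applies. Let $Y$ be the open region between $\ol A_2$ and $\ol A_4$.

Consider the arcs of the $P_i$ from their last visit to the outer boundary of $A_2$ to their first visit to the inner boundary of $A_4$. They cut the closed annulus between these two curves into three closed sectors. Let $S_i$ be the sector opposite $P_i$, and let $C_i$ be the closure of the set of points of color $i$.

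A geodesic from $Z_i$ to a point of $Y$ of color $i$ cannot leave this closed annulus, by (R1) and (R2). It avoids the other two arcs, by Lemma~\ref{lem-gate}(a). Points of those arcs in $Y$ have neighborhoods free of color $i$. Therefore $C_i\cap S_i\cap Y=\emptyset$. On the other hand, the $C_i$ cover the hole of $A_2$, because geodesics to rational points are unique. Put
\[
\Phi(x)=\sum_i\operatorname{dist}(x,C_i)\,\omega^i,\qquad\Psi(x)=\sum_i\operatorname{dist}(x,S_i)\,\omega^i,
\]
with Euclidean distances.

Let $J\subset Y$ be a separating Jordan curve in the interior of $K_1^+$. The map $\Psi$ has winding number $\pm1$ on $J$. At a point of $J$, each of the two vectors of distances has minimum zero, and some coordinate vanishes in the second but not in the first. So $\Phi$ is non-zero on $J$ and is never a positive multiple of $\Psi$. Hence $\Phi$ also has winding number $\pm1$, and it vanishes at a point $z$ inside $J$. This point lies in all three $C_i$, so it is a vertex.

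\step{Step 3: three geodesics.}
The vertex $z$ is non-singular. This follows from Lemma~\ref{lem-realize}(c) if $0<\theta<1$, and there are no singular points if $Q\ge2$. (The construction in Lemma~\ref{lem-realize} does not otherwise depend on $\theta$.) By (C2), the three numbers $D(o,Z_i)+D(Z_i,z)$ are equal. They equal $D(o,z)$, since $A_2$ is a ring.

We get three geodesics from $o$ to $z$, one through each gate. They are distinct by Lemma~\ref{lem-gate}(a). They lie in $\DD$, and passing from the Liouville field to the whole-plane GFF only raises the field outside $\DD$, up to a constant. So they remain geodesics.
\end{proof}

\begin{proof}[Proof of the density statements]
Let $k\in\{2,3\}$, and suppose that with positive probability $k$ geodesics join a rational point $o$ to a point $z$. By (F4), they share an initial segment. Let $p$ be an interior point of this segment. By Lemma~\ref{lem-gate}(b) with $s=0$, and (C2), there is a small rational disk $N$ about $o$ such that $p$ is between $z$ and each non-singular point of $\partial N$. By (F4) and (C1), the geodesics from $p$ to $\partial N$ avoid a smaller closed rational disk $N_0$ about $o$.

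Put $U=\Ch\setminus N_0$. After a scaling as in Lemma~\ref{lem-realize}, the following event therefore has positive $\LL$-measure. There are $z,p\in U$, with $z\notin\ol N$, joined by $k$ shortest paths in $U$, such that
\[
D(z,x;U)=D(z,p;U)+D(p,x;U)\qquad\text{for all }x\in\partial N .
\]
This event depends only on $h|_U$ modulo constants. When it occurs, whatever the field outside $U$, the $k$ paths are geodesics and $p$ is between $z$ and every non-singular point outside $U$.

By M\"obius invariance, we get such an event in any round disk, and it has positive probability for the whole-plane GFF. By scale invariance and the triviality of the germ $\sigma$-field at a point, a.s.\ it occurs in arbitrarily small disks about every rational point.

If it occurs in a disk not containing $0$, the point $z$ is joined to $0$ by at least $k$ geodesics. If it occurs in two disjoint disks, the two points $z$ are joined by at least $k^2$ geodesics. The condition $0<\theta<1$ is the same as $\xi<Q<3\xi/2$. So Lemma~\ref{lem-exist} completes the proofs of both theorems.
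\end{proof}

\appendix
\section{Appendix: M\"obius covariance}

We prove Proposition~\ref{prop-mobius}, following the strategy of \cite{GM-conf}, with changes to allow for singular points. Fix a M\"obius map $\varphi$ with pole $p$, and let $U=\C\setminus\{p\}$. Let $\wt D$ be the length metric on $U$ obtained by pulling back $D_{h^{\varphi^{-1}}}$-lengths by $\varphi$. It is local and satisfies Weyl scaling. By symmetry, it suffices to show that $\wt D$-length is at most $D$-length.

Write $\mathbb A_{a,b}$ for the annulus $\{ar<|\cdot-z|<br\}$, and put $s=r^{\xi Q}e^{\xi h_r(z)}$, where $h_r(z)$ is the circle average.

We use the following consequence of \cite[Lemma 3.1]{GM-local} and a union bound. There is $p_0<1$ with the following property. Suppose events $E_r(z)$ are determined by the field on $\mathbb A_{1/2,6}$ modulo constants, and have probability at least $p_0$ for small $r$, uniformly for $z$ in compact subsets of $U$. Then, with probability tending to one as $\ep\to0$, a given compact subset of $U$ is covered by balls $B_r(z)$ for which $r\le\ep$ and $E_r(z)$ occurs. These balls can be taken from a finite deterministic list.

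\step{Step 1: small scales.}
Send $B_r(z)$ to $\DD$ by an affine map and divide distances by $s$. By affine covariance, $(D,\wt D)$ becomes a pair of the same kind, with $\varphi$ replaced by a M\"obius map $\varphi_r$. This map tends to the identity as $r\to0$, uniformly for $z$ in compact sets.

The field $h\circ\varphi_r^{-1}$, recentered, has the law of $h$ and converges to $h$ in probability. By Lusin's theorem, every measurable real functional of it converges in probability. Also $\log|\varphi_r'|\to0$ locally uniformly.

Consequently, $s^{-1}\wt D(\text{around }\mathbb A_{5,6})$ is tight. Moreover, fix two closed balls and an open set, in the rescaled picture, and $\eta>0$. With probability tending to one, the internal $\wt D$-distance between slight enlargements of the balls, in a slight enlargement of the set, is at most the corresponding $D$-distance plus $\eta s$.

\step{Step 2: good annuli.}
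Fix $\kappa$ so large that, for small $r$, the following holds with probability at least $(1+p_0)/2$:
\begin{equation}\label{eq-good}
D(\text{around }\mathbb A_{5,6})\le\kappa s,\qquad\wt D(\text{around }\mathbb A_{5,6})\le\kappa s,\qquad D(\text{across }\mathbb A_{2,3})\ge s/\kappa .
\end{equation}
We claim that for each $\eta>0$, the following holds with probability tending to one as $r\to0$.
\begin{itemize}
\item[($*$)] Every path $P$ which crosses $\ol{\mathbb A}_{1,4}$ within it and has $D$-length at most $\kappa s$ has a subpath crossing $\mathbb A_{2,3}$ whose endpoints are at $\wt D(\cdot,\cdot\,;\mathbb A_{1/2,6})$-distance at most its $D$-length plus $\eta s$.
\end{itemize}
To see this, cover $\ol{\mathbb A}_{1,4}$ by balls of radius at most $\ep r$ satisfying~\eqref{eq-good}. Before $P$ first enters $\mathbb A_{2,3}$, it passes through order $1/\ep$ well-separated such balls. For one of them, the distance across the surrounding annulus is $O(\ep\kappa s)$. So this ball is surrounded by a loop of $\wt D$-length $O(\ep\kappa^3s)$ which meets $P$. The same is true after $P$ last leaves $\mathbb A_{2,3}$.

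Take the subpath from the first visit to the first loop to the last visit to the second. Its $D$-length is at least the $D$-distance between the two balls. Apply Step 1 to the finitely many possible pairs of balls. It gives a path joining the two loops whose $\wt D$-length is at most this distance plus $\eta s/2$. Taking $\ep$ small proves ($*$).

\step{Step 3: a Lipschitz bound.}
Cover a path $P$ in $U$ by balls of radius at most $\ep$ satisfying~\eqref{eq-good} and ($*$). Put $t_0=0$. Given $t_j$, choose such a ball $B_{r_j}(z_j)$ containing $P(t_j)$, with scale $s_j$. Let $t_{j+1}$ be the next exit time of $P$ from $B_{4r_j}(z_j)$.

Each completed step has $D$-length at least $s_j/\kappa$. The loops in~\eqref{eq-good} surround disks which cover $P$, so their union connects the $12\ep$-neighborhoods of the endpoints of $P$. Letting $\ep\to0$ and using (C1), we find that $\wt D$-length is at most $\kappa^2$ times $D$-length. Let $C\le\kappa^2$ be the smallest deterministic constant for which such a bound holds a.s.\ for all paths in $U$.

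\step{Step 4: $C\le1$.}
Suppose $C>1$, and choose $\eta$ with $\eta\kappa<C-1$. Let $P$ be a $D$-geodesic contained in $U$. Discard the steps within Euclidean distance $10\ep$ of its endpoints; their total length tends to zero with $\ep$. For each other step, $P$ meets the $D$-loop in~\eqref{eq-good} both before $t_j$ and after $t_{j+1}$. So $t_{j+1}-t_j\le\kappa s_j$.

By ($*$), the step contains a segment of length at least $s_j/\kappa$ whose endpoints are at $\wt D$-distance at most $1+\eta\kappa$ times its length. Therefore
\[
\wt D\big(P(t_j),P(t_{j+1})\big)\le C'(t_{j+1}-t_j),\qquad C':=C-\frac{C-1-\eta\kappa}{\kappa^2}<C .
\]
Summing over $j$ and letting $\ep\to0$ gives $\wt D\le C'D$ between the endpoints of $P$. Any two sufficiently close points on a path of finite length in $U$ are joined by a $D$-geodesic in $U$. So $\wt D$-length is at most $C'$ times $D$-length, contrary to the choice of $C$. \qed

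\end{document}
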